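\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{definition}{Definition}

\def\d{{\rm d}}
\def\Real{\mathbb{R}}
\def\Lag{\mathcal{L}}
\def\W{\mathcal{W}}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\def\FL{\mathcal{FL}}
\def\eps{\varepsilon}
\def\derpar#1#2{\frac{\partial{#1}}{\partial{#2}}}

\title{THE UNIFIED FORMALISM FOR NON-SMOOTH FIELDS:\\
THE OPTIMAL MODULUS OF CONTINUITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For smooth sections, the {\sl Lagrangian-Hamiltonian unified formalism} of
field theory is equivalent to the Euler-Lagrange equations. We determine
exactly the moduli of continuity $\sigma$ for which this equivalence extends,
for all smooth Lagrangians, to continuous sections with modulus $\sigma$. Over
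a one-dimensional base every modulus is admissible. Over a base of any higher
dimension, the necessary and sufficient condition is
$\liminf_{r\to0}\sigma(r)/r^{1/3}=0$.

Necessity is proved with an explicit extremal of class $C^{1,1/3}$ of a
hyper-regular cubic Lagrangian, whose momentum is not conserved. The exponent
$1/3$ is also shown to be critical for field theories of every order.
\end{abstract}

\begin{flushright}
AMS s.\,c.\,(2020): 70S05, 70S10, 58A20, 35D30, 14P10.
\end{flushright}

\section{Introduction}

Skinner and Rusk \cite{SR} described mechanical systems by a single equation on
a space where velocities and momenta are independent. Echeverr\'{\i}a-Enr\'{\i}quez,
L\'opez, Mar\'{\i}n-Solano, Mu\~noz-Lecanda and Rom\'an-Roy \cite{ELMMR} carried
this description over to first-order field theories (see also \cite{LMM}). Their
main theorem concerns the equation
\begin{equation}
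\psi_0^*\,i(Y)\Omega_0=0\quad\mbox{for every vector field $Y$ on $\W_0$},
\label{unified}
\end{equation}
where $\W_0$ is a bundle of velocities and multimomenta. It states that the
solutions are automatically holonomic, that they correspond exactly to the
solutions of the Euler-Lagrange equations, and that they project onto solutions
of the Hamiltonian problem. Higher-order versions are due to Campos, de Le\'on,
Mart\'{\i}n de Diego and Vankerschaver \cite{CLMV} and to Vitagliano \cite{Vi}.

These results are stated for smooth sections. However, the action and its
critical points make sense for fields of class $C^1$, and the associated
sections of $\W_0$ are then merely continuous. The purpose of this paper is to
find the exact range of validity of the theorem among continuous sections. If
$m$ is the dimension of the base, we prove that:
\begin{enumerate}
\item For $m=1$ the equivalence holds for all continuous sections, however
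singular the Lagrangian is. For arbitrary $m$ it holds if the modulus of
continuity is $o(r^{1/3})$ along some sequence of scales (Theorem \ref{main}).
\item For theories of any order $k$, it holds for fields of class
$C^{k,\theta}$ with $\theta>1/3$ (Theorem \ref{higher}).
\item For every $m\geq2$ and every $k$, it fails at the exponent $1/3$ itself.
For $k=1$ this happens with a hyper-regular polynomial Lagrangian (Theorem
\ref{sharp}). Thus the first item describes all the admissible moduli
(Corollary \ref{moduli}).
\end{enumerate}

The exponent is that of Onsager's conjecture for ideal fluids. Our positive
results for $m\geq2$ use the commutator estimate of Constantin, E and Titi
\cite{CET}, together with ideas from \cite{CCFS}, \cite{DR}. Gwiazda, Mich\'alek
and \'Swierczewska-Gwiazda \cite{GMS} and Bardos {\it et al\/} \cite{BGSTW}
extended that estimate to general conservation laws, and the conservation of
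energy-momentum above $1/3$ is an instance of their theorems. The examples of
optimality in \cite{GMS} are shocks, which are discontinuous. Convex integration
gives non-conservative solutions of fluid equations with exponents smaller than
$1/3$ (Isett \cite{Is}; see also \cite{GS}). At the exponent $1/3$, Eyink
\cite{Ey} constructed a lacunary vector field with non-zero energy flux, but not
a solution of the equations of motion. Our example is lacunary too, and it is an
exact extremal. It uses the resonance of three plane waves, a mechanism familiar
from \cite{MR}, \cite{Sv}. The proof for $m=1$ is of a different kind, and is
modelled on Yomdin's semialgebraic approach to Sard's theorem \cite{YC}.

Section 2 sets up the Lagrangian and Hamiltonian problems for non-smooth fields.
Section 3 contains the equivalence theorems, and Section 4 the example which
shows that they are optimal. The approximation lemma needed for $m=1$ is proved
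in an appendix.

In what follows $\pi\colon E\to M$ is a fibre bundle with $\dim M=m$ and
$\dim E=m+N$, and $M$ carries a volume form. Natural coordinates on $J^1E$ are
written $(x^\alpha,y^A,v^A_\alpha)$, with $\d^mx$ equal to the volume form and
$\d^{m-1}x_\alpha=i(\partial/\partial x^\alpha)\d^mx$. Manifolds, Lagrangians and
vector fields are $C^\infty$. Sections may be local, and their regularity is
always meant locally. The symbol $\partial_\alpha$ denotes differentiation of
functions or distributions on $M$, and subscripts on $L$ denote partial
derivatives. Repeated indices are summed, and $C$ is a constant which may change
from line to line.

\section{Geometric framework for non-smooth fields}

\subsection{Continuous solutions}

A general differential form cannot be pulled back by a continuous map. We
therefore take the closure of equations such as (\ref{unified}), in the spirit
of Friedrichs' strong extension of a differential operator \cite{Fr}.

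\begin{definition}\label{sol}
Let $F\to M$ be a fibre bundle and $\Omega$ an $(m+1)$-form on $F$. A continuous
section $\psi$ is a {\rm solution} of $(F,\Omega)$ if every point of its domain
has a neighbourhood $U$ with smooth sections $\psi_n\colon U\to F$ such that
$\psi_n\to\psi$ locally uniformly and
$$
\psi_n^*\,i(Y)\Omega\longrightarrow0\quad
\mbox{as distributions on $U$, for every vector field $Y$ on $F$.}
$$
We call $(\psi_n)$ an {\rm approximating sequence}.
\end{definition}

The definition is intrinsic. After shrinking $U$ and using cut-off functions, it
can be applied to vector fields defined only in a chart.

\subsection{Lagrangian formalism}

(We refer to \cite{ELMMR} for the geometric structures recalled in this section
and in Section \ref{ehs}.)

A Lagrangian density $\Lag=L\,\d^mx$ on $J^1E$ determines the Poincar\'e-Cartan
forms
$$
\Theta_\Lag=L_{v^A_\alpha}\d y^A\wedge\d^{m-1}x_\alpha
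+(L-v^A_\alpha L_{v^A_\alpha})\,\d^mx,\qquad \Omega_\Lag=-\d\Theta_\Lag .
$$
For a section $\phi$ of $\pi$ of class $C^1$ we have the distributions
$$
\E_A(\phi)=\partial_\alpha\big(L_{v^A_\alpha}\big)-L_{y^A},\qquad
\D_\nu(\phi)=\partial_\alpha T^\alpha_\nu+L_{x^\nu},\qquad
T^\alpha_\nu=v^A_\nu L_{v^A_\alpha}-\delta^\alpha_\nu L,
$$
where functions on $J^1E$ are evaluated along $j^1\phi$. The equations
$\D_\nu(\phi)=0$ express the {\sl balance of energy-momentum}. If $\phi$ is
smooth, and $X$ is a vector field on $J^1E$ with $X(x^\nu)=\xi^\nu$ and
$X(y^A)=f^A$, then
\begin{equation}
(j^1\phi)^*i(X)\Omega_\Lag=(f^A-\xi^\nu v^A_\nu)\,\E_A(\phi)\,\d^mx,\qquad
\D_\nu(\phi)=v^A_\nu\,\E_A(\phi).
\label{lag}
\end{equation}
For non-smooth fields the Lagrangian problem has two natural meanings.

\begin{definition}
A section $\phi$ of class $C^1$ is a {\rm weak solution} of the Lagrangian
problem if $\E_A(\phi)=0$ for all $A$; that is, if it is a critical point of the
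action. It is a {\rm strong solution} if $j^1\phi$ is a solution of
$(J^1E,\Omega_\Lag)$ with approximating sequences of the form $j^1\phi_n$.
\end{definition}

\subsection{Hamiltonian formalism}

Let $\mathcal M\pi$ and $J^{1*}E$ be the extended and restricted multimomentum
bundles, with coordinates $(x^\alpha,y^A,p^\alpha_A,p)$ and
$(x^\alpha,y^A,p^\alpha_A)$. The Legendre maps
$\widetilde{\FL}\colon J^1E\to\mathcal M\pi$ and $\FL\colon J^1E\to J^{1*}E$ are
given by $p^\alpha_A=L_{v^A_\alpha}$ and $p=L-v^A_\alpha L_{v^A_\alpha}$. Put
$\mathcal P=\FL(J^1E)$.

The Lagrangian is {\sl hyper-regular} if $\FL$ is a diffeomorphism. It is
{\sl almost-regular} if $\mathcal P$ is a closed submanifold and
$\FL\colon J^1E\to\mathcal P$ is a submersion with connected fibres. In both
cases $\mathcal P$ carries the Hamilton-Cartan form $\Omega_h$, characterized by
$\FL^*\Omega_h=\Omega_\Lag$. The {\sl Hamiltonian problem} asks for the
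solutions of $(\mathcal P,\Omega_h)$. One of these two hypotheses is understood
whenever we mention the Hamiltonian problem, and nowhere else.

\section{Unified formalism for continuous sections}

\subsection{The extended system}\label{ehs}

The bundle $\W_0\subset J^1E\times_E\mathcal M\pi$ is defined by
$p+p^\alpha_Av^A_\alpha=L$. It has coordinates
$(x^\alpha,y^A,v^A_\alpha,p^\alpha_A)$, and it carries the forms
$$
\Theta_0=(L-p^\alpha_Av^A_\alpha)\,\d^mx+p^\alpha_A\,\d y^A\wedge\d^{m-1}x_\alpha,
\qquad\Omega_0=-\d\Theta_0 .
$$
The graph $\W_1$ of $\widetilde{\FL}$ is the closed submanifold of $\W_0$ given
by $p^\alpha_A=L_{v^A_\alpha}$. Under the identification $\W_1\simeq J^1E$, the
form $\Omega_0$ restricts to $\Omega_\Lag$. Every section $\phi$ of class $C^1$
determines a continuous section of $\W_1$, namely
$$
\psi_\phi=(j^1\phi,\widetilde{\FL}\circ j^1\phi).
$$

\begin{lem}
Let $\psi=(x,y,v,p)$ be a smooth section of $\W_0$, and let
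$Y=\xi^\nu\derpar{}{x^\nu}+f^A\derpar{}{y^A}+g^A_\alpha\derpar{}{v^A_\alpha}
+h^\alpha_A\derpar{}{p^\alpha_A}$. Omitting the factor $\d^mx$, we have
\begin{align}
\psi^*i(Y)\Omega_0={}&(f^A-\xi^\nu\partial_\nu y^A)(\partial_\alpha p^\alpha_A-L_{y^A})
+(g^A_\alpha-\xi^\nu\partial_\nu v^A_\alpha)(p^\alpha_A-L_{v^A_\alpha})\nonumber\\
&+(h^\alpha_A-\xi^\nu\partial_\nu p^\alpha_A)(v^A_\alpha-\partial_\alpha y^A),
\label{pull}\\
-\psi^*i\Big(\derpar{}{x^\nu}\Big)\Omega_0={}&
\partial_\alpha(p^\alpha_A\partial_\nu y^A)
+\partial_\nu\big(p^\alpha_A(v^A_\alpha-\partial_\alpha y^A)-L\big)+L_{x^\nu}.
\label{noether}
\end{align}
\end{lem}
\begin{proof}
For $\xi=0$, formula (\ref{pull}) is read off from the expression of $\Omega_0$.
Vectors tangent to the section do not contribute, since $\psi^*\Omega_0=0$ for
reasons of degree. Thus $Y$ can be replaced by
$Y-\xi^\nu\psi_*(\partial/\partial x^\nu)$, which gives (\ref{pull}) in general.
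Expanding the right-hand side of (\ref{noether}) and comparing with (\ref{pull})
gives the second formula.
\end{proof}

\subsection{The field equations for continuous sections}

We begin with the implications which need no modulus of continuity.

\begin{prop}\label{direct}
Let $\psi_0$ be a continuous solution of $(\W_0,\Omega_0)$, and $\phi$ its
projection to $E$. Then $\phi$ is of class $C^1$, $\psi_0=\psi_\phi$, and
$\E_A(\phi)=\D_\nu(\phi)=0$ for all $A$ and $\nu$.
\end{prop}
\begin{proof}
Apply (\ref{pull}) to an approximating sequence, with $Y$ equal to
$\partial/\partial p^\alpha_A$, $\partial/\partial v^A_\alpha$ and
$\partial/\partial y^A$. In the limit,
$$
\partial_\alpha y^A=v^A_\alpha,\qquad p^\alpha_A=L_{v^A_\alpha},\qquad
\partial_\alpha p^\alpha_A=L_{y^A}.
$$
As $v$ is continuous, $\phi$ is $C^1$, $\psi_0=\psi_\phi$ and $\E_A(\phi)=0$.
Next, the vector fields $Y=p^\alpha_A\,\partial/\partial p^\beta_A$ show that
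$p^\alpha_A(v^A_\beta-\partial_\beta y^A)$ tends to zero as a distribution along
the sequence, for all $\alpha,\beta$. Hence the right-hand side of
(\ref{noether}) tends to $\D_\nu(\phi)$, while the left-hand side tends to zero.
\end{proof}

In particular, by (\ref{pull}), a smooth section is a solution of
$(\W_0,\Omega_0)$ if and only if it satisfies (\ref{unified}).

\begin{prop}\label{transfer}
\begin{enumerate}
\item If $\phi$ is a strong solution, then $\psi_\phi$ is a solution of
$(\W_0,\Omega_0)$ with approximating sequences in $\W_1$.
\item If $\psi_\phi$ is a solution with approximating sequences in $\W_1$, then
$\FL\circ j^1\phi$ solves the Hamiltonian problem.
\item If $\Lag$ is hyper-regular, every continuous solution of the Hamiltonian
problem is the projection of a solution of $(\W_0,\Omega_0)$.
\end{enumerate}
\end{prop}
\begin{proof}
1. For $\psi=\psi_{\phi_n}$ the last two terms of (\ref{pull}) vanish. The first
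one is $(j^1\phi_n)^*i(X)\Omega_\Lag$, where $X$ is the projection of
$Y|_{\W_1}$ to $J^1E$.

2. The map $\W_1\to\mathcal P$ is a surjective submersion which pulls $\Omega_h$
back to the restriction of $\Omega_0$. Every vector field on $\mathcal P$ lifts
to $\W_1$, and the lift extends to $\W_0$. So the approximating sequences project
onto approximating sequences.

3. Now $\W_1\to J^{1*}E$ is a diffeomorphism, and we use it to lift the solution
and its approximating sequences. Along $\W_1$, every $Y$ is the sum of a vector
field tangent to $\W_1$ and a combination of the $\partial/\partial v^A_\alpha$.
By (\ref{pull}) the latter does not contribute on sections of $\W_1$.
\end{proof}

For the converse of Proposition \ref{direct} we regularize in a convex chart. Let
$\eta\geq0$ be an even smooth function of integral $1$, supported in the unit
ball. Put $\eta_\eps=\eps^{-m}\eta(\cdot/\eps)$ and $u_\eps=\eta_\eps*u$. If
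$z=j^1\phi$, then $z_\eps=j^1\phi_\eps$. For a smooth function $G$ and an open set
$U$, relatively compact in the domain of the chart, we write
$$
R_\eps[G]=(G\circ z)_\eps-G\circ z_\eps,\qquad
\Delta_q(\eps)=\sup_{|h|\leq\eps}\|z(\cdot+h)-z\|_{L^q(U)} .
$$

\begin{lem}[\cite{CET}, \cite{GMS}]\label{comm}
For $2\leq q\leq\infty$ and small $\eps$,
$$
\|R_\eps[G]\|_{L^{q/2}(U)}\leq C\Delta_q(\eps)^2,\qquad
\|\partial_\alpha z_\eps\|_{L^q(U)}\leq C\Delta_q(\eps)/\eps .
$$
\end{lem}
\begin{proof}
$R_\eps$ annihilates affine functions. Subtracting from $G$ its first-order
Taylor polynomial at $z(x)$, we get
$|R_\eps[G](x)|\leq C\int\eta_\eps(h)|z(x-h)-z(x)|^2\d h$. Moreover
$\partial_\alpha z_\eps(x)=\int\partial_\alpha\eta_\eps(h)(z(x-h)-z(x))\,\d h$.
Minkowski's inequality gives both estimates.
\end{proof}

\begin{teor}\label{main}
Let $\Lag$ be any Lagrangian density, $\psi_0=(x,y,v,p)$ a continuous section of
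$\W_0$, and $\phi$ its projection to $E$. Suppose that $m=1$, or that every point
has a coordinate neighbourhood $U$ such that
\begin{equation}
\liminf_{\eps\to0}\ \frac1\eps\,\sup_{|h|\leq\eps}\int_U|v(x+h)-v(x)|^3\,\d^mx=0 .
\label{besov}
\end{equation}
Then the following statements are equivalent:
\begin{enumerate}
\item $\psi_0$ is a solution of $(\W_0,\Omega_0)$.
\item $\phi$ is a weak solution of the Lagrangian problem, and $\psi_0=\psi_\phi$.
\end{enumerate}
They imply that $\FL\circ j^1\phi$ solves the Hamiltonian problem. If
(\ref{besov}) holds, they are also equivalent to:
\begin{enumerate}
\item[3.] $\phi$ is a strong solution of the Lagrangian problem, and
$\psi_0=\psi_\phi$.
\end{enumerate}
\end{teor}
\begin{proof}
Propositions \ref{direct} and \ref{transfer} give $3\Rightarrow1\Rightarrow2$.
Assume statement 2. By Proposition \ref{transfer}, it suffices to prove statement
3 under (\ref{besov}), and to find approximating sequences in $\W_1$ when $m=1$.

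Suppose that (\ref{besov}) holds. Regularizing the equation $\E_A(\phi)=0$ gives
$$
\E_A(\phi_\eps)=R_\eps[L_{y^A}]-\partial_\alpha R_\eps[L_{v^A_\alpha}].
$$
Given a vector field $X$ and a test function $\chi$ on $U$, put
$G^A=\chi\,(f^A-\xi^\nu v^A_\nu)$. By (\ref{lag}), an integration by parts and
Lemma \ref{comm},
$$
\Big|\int\chi\,(j^1\phi_\eps)^*i(X)\Omega_\Lag\Big|
=\Big|\int\Big(G^A(z_\eps)R_\eps[L_{y^A}]
+\partial_\alpha\big(G^A(z_\eps)\big)R_\eps[L_{v^A_\alpha}]\Big)\d^mx\Big|
\leq C\Big(\Delta_3(\eps)^2+\frac{\Delta_3(\eps)^3}{\eps}\Big).
$$
The components $x$ and $y$ of $z$ are Lipschitz. Hence the last expression tends
to zero along a sequence $\eps_n\to0$ which does not depend on $X$ or $\chi$, and
$\phi$ is a strong solution.

Suppose now that $m=1$. Write $t$ for the coordinate, omit the index $A$, and
work on a compact interval $I$. The momentum $p(t)=L_v(t,y(t),v(t))$ is of class
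$C^1$, because $p'=L_y$. So the map
$$
\Phi(t,w)=L_v(t,y(t),w)-p(t)
$$
satisfies the hypotheses of Lemma \ref{sard} in the appendix. We obtain smooth
functions $v_n\to v$, uniformly, with $\int_I|\Phi(t,v_n)|\,|v_n'|\,\d t\to0$.
Choose smooth functions $y_n\to y$ in $C^1$, converging so fast that
$\|y_n-y\|_\infty\int_I|v_n'|\,\d t\to0$. Put $p_n=L_v(t,y_n,v_n)$ and
$r_n=p_n-p$. Then
\begin{equation}
\|r_n\|_\infty\to0,\qquad\int_I|r_n|\,|v_n'|\,\d t\to0 .
\label{rn}
\end{equation}
The sections $\psi_n=(t,y_n,v_n,p_n)$ take values in $\W_1$ and converge
uniformly to $\psi_0$. By (\ref{pull}) and $p'=L_y$,
$$
\psi_n^*i(Y)\Omega_0=(f-\xi v_n)\cdot p_n'-(f-\xi y_n')\cdot L_y+h\cdot(v_n-y_n')
=(f-\xi v_n)\cdot r_n'+o(1),
$$
uniformly on $I$. The factor $f-\xi v_n$ is a fixed smooth function of
$(t,y_n,v_n)$, so its derivative is at most $C(1+|v_n'|)$. After multiplying by a
test function and integrating by parts, (\ref{rn}) shows that
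$\psi_n^*i(Y)\Omega_0\to0$.
\end{proof}

Smooth sections satisfy (\ref{besov}), and for them the constant sequence is an
approximating sequence. Thus Theorem \ref{main} contains
\cite[Theorem 1]{ELMMR}.

\medskip
\noindent{\bf Remark}: For $m=1$, Theorem \ref{main} and Proposition
\ref{direct} show that every $C^1$ extremal of a smooth Lagrangian satisfies the
balance of energy. For $L=L(v)$ this includes the fact that a smooth function is
constant along any arc of critical points. Whitney's example \cite{Wh} shows that
this fact depends on the higher derivatives of the function.

\medskip
At the critical exponent there is exactly one obstruction. It is the analogue of
the Duchon-Robert defect \cite{DR}.

\begin{prop}\label{critical}
Let $\phi$ be a weak solution of class $C^{1,1/3}$. Then the $\D_\nu(\phi)$ are
locally bounded functions, and $\psi_\phi$ is a solution of $(\W_0,\Omega_0)$ if
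and only if they vanish.
\end{prop}
\begin{proof}
Let $\psi_\eps$ be obtained by regularizing all the components of $\psi_\phi$. By
(\ref{pull}) and Lemma \ref{comm} with $q=\infty$,
$$
\psi_\eps^*i(Y)\Omega_0=-\xi^\nu(\psi_\eps)F^\eps_\nu+O(\eps^{2/3}),\qquad
F^\eps_\nu=\partial_\nu(v^A_\alpha)_\eps\,R_\eps[L_{v^A_\alpha}]=O(1).
$$
By (\ref{noether}), $F^\eps_\nu\to\D_\nu(\phi)$ as distributions, and hence
weakly-$*$ in $L^\infty(U)$. As $\xi^\nu(\psi_\eps)$ converges uniformly,
$\psi_\eps^*i(Y)\Omega_0\to-\xi^\nu(\psi_\phi)\D_\nu(\phi)$. This proves
sufficiency. Necessity is part of Proposition \ref{direct}.
\end{proof}

\subsection{The field equations for higher-order theories}

Let $L$ now be defined on $J^kE$. We omit the index $A$ and use multi-indices
with $|J|\leq k$ and $|I|\leq k-1$. The bundle of \cite{CLMV} which plays the
role of $\W_0$ has coordinates $(x^\alpha,y_J,p^{I\alpha})$, and
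$$
\Omega_0=\d(p^{I\alpha}y_{I+1_\alpha}-L)\wedge\d^mx
-\d p^{I\alpha}\wedge\d y_I\wedge\d^{m-1}x_\alpha .
$$
A section $\phi$ of class $C^k$ is a {\sl weak solution} if
$\int L_{y_J}\partial_J\zeta\,\d^mx=0$ for all test functions $\zeta$. A new
difficulty appears here: the usual formulas for the momenta involve derivatives
of $L_{y_J}\circ j^k\phi$, and so they only give distributions. We use the
non-uniqueness of the momenta to choose them continuous.

\begin{teor}\label{higher}
\begin{enumerate}
\item Every continuous solution of $(\W_0,\Omega_0)$ projects onto a section of
$J^kE$ of the form $j^k\phi$, where $\phi$ is a weak solution.
\item If $1/3<\theta<1$, every weak solution of class $C^{k,\theta}$ is obtained
in this way from a solution of class $C^\theta$.
\end{enumerate}
\end{teor}
\begin{proof}
Put $p^{J\alpha}=0$ for $|J|=k$. The analogue of (\ref{pull}), with the same
proof, is
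\begin{align}
\psi^*i(Y)\Omega_0={}&\big(Y(y_J)-\xi^\nu\partial_\nu y_J\big)
\Big(\partial_\alpha p^{J\alpha}+\sum_{I+1_\alpha=J}p^{I\alpha}-L_{y_J}\Big)\nonumber\\
&+\big(Y(p^{I\alpha})-\xi^\nu\partial_\nu p^{I\alpha}\big)
(y_{I+1_\alpha}-\partial_\alpha y_I).\label{pullk}
\end{align}

1. As in Proposition \ref{direct}, a continuous solution satisfies
$\partial_\alpha y_I=y_{I+1_\alpha}$ and
\begin{equation}
\partial_\alpha p^{J\alpha}+\sum_{I+1_\alpha=J}p^{I\alpha}=f^J,\qquad
f^J:=L_{y_J}\circ j^k\phi .
\label{momenta}
\end{equation}
This system is equivalent to
\begin{equation}
\partial_\alpha(p^{I\alpha}\partial_I\zeta)=f^J\partial_J\zeta\quad
\mbox{for every $\zeta$ of class $C^k$}.
\label{green}
\end{equation}
Integrating, we see that $\phi$ is a weak solution.

2. It suffices to solve (\ref{momenta}) with $p^{I\alpha}\in C^\theta$. Indeed,
for the regularized section the second term of (\ref{pullk}) then vanishes, and
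the last factor of the first term is $R_\eps[L_{y_J}]$. By Lemma \ref{comm},
applied to $z=j^k\phi$, the pull-back is $O(\eps^{3\theta-1})$.

We first solve (\ref{momenta}) near a given point. Take a cut-off function $\chi$
equal to $1$ near the point, and replace the $f^J$ by the coefficients of the
operator $\zeta\mapsto f^J\partial_J(\chi\zeta)$. We may then regard them as
$C^\theta$ functions on the torus $(\Real/2\pi\mathbb Z)^m$, with
$\int f^J\partial_J\zeta\,\d^mx=0$ for every smooth $\zeta$. For
$\kappa\in\mathbb Z^m$, collect the Fourier coefficients in the polynomials
$$
F(Z)=\widehat{f^J}(\kappa)\,Z^J,\qquad P^\alpha(Z)=\widehat{p^{I\alpha}}(\kappa)\,Z^I .
$$
We know that $F(-i\kappa)=0$, and (\ref{momenta}) reads
$(Z+i\kappa)\cdot P(Z)=F(Z)$. For $\kappa=0$ take
$P(Z)=\int_0^1\nabla F(sZ)\,\d s$. For $\kappa\neq0$, let $n=\kappa/|\kappa|$,
let $\Pi$ be the orthogonal projection onto $n^\perp$, and take
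$$
P(Z)=\Pi\int_0^1\nabla F\big((n\cdot Z)n+s\,\Pi Z\big)\,\d s+q(n\cdot Z)\,n,
\qquad q(u)=\frac{F(un)}{u+i|\kappa|}.
$$
Here $q$ is a polynomial of degree at most $k-1$, because $F(-i|\kappa|n)=0$. The
products of the two summands with $Z+i\kappa$ are $F(Z)-F((n\cdot Z)n)$ and
$F((n\cdot Z)n)$, so the equation holds. Expand $1/(u+i|\kappa|)$ in powers of
$u$. This shows that the coefficients of $P$ are obtained from those of $F$ by
finite sums of multipliers which are smooth for $\kappa\neq0$ and homogeneous of
degree at most $0$. Such Fourier multipliers preserve $C^\theta$ for
$0<\theta<1$, by the classical H\"older estimates for singular integrals. Taking
real parts gives the local solution.

Finally, (\ref{green}) is intrinsic. In it, $\zeta$ is a vertical vector field
along $\phi$, the right-hand side is the variation of $\Lag$, and the momenta act
as the operator $p(\zeta)=p^{I\alpha}\partial_I\zeta\,\d^{m-1}x_\alpha$. If $p_j$
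are local solutions and $(\chi_j)$ is a subordinate partition of unity on $M$,
then $p(\zeta)=\sum_jp_j(\chi_j\zeta)$ is a global solution of class $C^\theta$.
\end{proof}

\section{Example: a cascade of resonant waves}

\subsection{The Lagrangian and its geometric elements}

Let $M=\Real^2$, with coordinates $(t,x)$, and $E=M\times\Real^4$, with fibre
coordinates $(a,b,c,d)$. Velocities are denoted by subscripts, and we put
$$
w_1=a_x,\qquad w_2=a_t,\qquad w_3=b_x+b_t,\qquad w_4=b_x-b_t .
$$
The Lagrangian is
\begin{equation}
L=a_tc_x+a_xc_t+b_xd_x-b_td_t+K,\qquad K=w_1(w_2w_3+w_2w_4-w_3w_4).
\label{L}
\end{equation}
The derivatives $K_i=\partial K/\partial w_i$ are
$$
K_1=w_2w_3+w_2w_4-w_3w_4,\quad K_2=w_1(w_3+w_4),\quad
K_3=w_1(w_2-w_4),\quad K_4=w_1(w_2-w_3),
$$
and the Legendre map is
\begin{gather*}
p^t_c=a_x,\qquad p^x_c=a_t,\qquad p^t_d=-b_t,\qquad p^x_d=b_x,\\
p^t_a=c_x+K_2,\qquad p^x_a=c_t+K_1,\qquad
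p^t_b=-d_t+K_3-K_4,\qquad p^x_b=d_x+K_3+K_4 .
\end{gather*}
The first line determines the $w_i$, and then the second determines the remaining
velocities. Hence $L$ is hyper-regular.

Consider the phases and the vector fields
$$
(s_1,s_2,s_3,s_4)=(x,\ t,\ x+t,\ x-t),\qquad
(X_1,X_2,X_3,X_4)=(\partial_t,\ \partial_x,\ \partial_x-\partial_t,\ \partial_x+\partial_t).
$$
(The indices $i,j,l$ which label them are not summed.) We have $X_is_i=0$, and
$X_is_j\in\{\pm1,\pm2\}$ for $j\neq i$. The Euler-Lagrange equations are
\begin{equation}
\begin{aligned}
X_1X_2a&=0,\qquad& 2X_1X_2c+X_2K_1+X_1K_2&=0,\\
X_3X_4b&=0,\qquad& X_3X_4d+X_4K_3+X_3K_4&=0 .
\end{aligned}
\label{EL}
\end{equation}

\subsection{An extremal of class $C^{1,1/3}$}

Let $\Lambda=\{1,2,4,8,\ldots\}$ and $\gamma=2^{-1/3}$, and define
$$
a=\sum_{\lambda\in\Lambda}\lambda^{-4/3}(\gamma\sin\lambda t-\cos\lambda x),\qquad
b=\frac12\sum_{\lambda\in\Lambda}\lambda^{-4/3}\big(\sin\lambda(x+t)+\sin\lambda(x-t)\big).
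$$
These functions solve the two equations on the left of (\ref{EL}), and
$$
w_1=\sum_{\lambda\in\Lambda}\frac{\sin\lambda x}{\lambda^{1/3}},\quad
w_2=\gamma\sum_{\lambda\in\Lambda}\frac{\cos\lambda t}{\lambda^{1/3}},\quad
w_3=\sum_{\lambda\in\Lambda}\frac{\cos\lambda(x+t)}{\lambda^{1/3}},\quad
w_4=\sum_{\lambda\in\Lambda}\frac{\cos\lambda(x-t)}{\lambda^{1/3}} .
$$
Since $\sum_{\lambda\in\Lambda}\lambda^{-1/3}\min(1,\lambda r)\leq Cr^{1/3}$, the
$w_i$ are of class $C^{1/3}$. So is every double series
\begin{equation}
\sum_{\lambda,\mu\in\pm\Lambda}A_{\lambda\mu}\,e^{{\rm i}(\lambda s_j+\mu s_l)},
\qquad|A_{\lambda\mu}|\leq C|\lambda\mu|^{-1/3},
\label{series}
\end{equation}
because a displacement of size $r$ changes the exponential by at most
$C\min(1,|\lambda|r)+C\min(1,|\mu|r)$.

\begin{lem}\label{primitive}
There are real functions $U_1,\ldots,U_4$ of class $C^{1,1/3}$ such that
$X_iU_i=K_i$, and such that $U_1-\gamma\,t\cos x$, $U_2$, $U_3$ and $U_4$ are
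$2\pi$-periodic in both variables.
\end{lem}
\begin{proof}
Each $K_i$ is a finite sum of series (\ref{series}) with $i,j,l$ distinct. Call a
term of $K_i$ {\sl resonant} if $X_i$ annihilates it, and let $K_i^{\rm res}$ be
the sum of the resonant terms.

In $K_1$, resonances occur only between equal frequencies. The products
$\cos\lambda t\,\cos\lambda(x\pm t)$ contribute $\frac12\cos\lambda x$ each, and
$\cos\lambda(x+t)\cos\lambda(x-t)$ contributes $\frac12\cos2\lambda x$. As
$\frac12\lambda^{-2/3}=\gamma(2\lambda)^{-2/3}$, the sum telescopes:
$$
K_1^{\rm res}=\gamma\sum_{\lambda\in\Lambda}
\big(\lambda^{-2/3}\cos\lambda x-(2\lambda)^{-2/3}\cos2\lambda x\big)=\gamma\cos x .
$$
In $K_2$, the products $\sin\lambda x\,\cos\lambda(x\pm t)$ contribute
$\mp\frac12\sin\lambda t$, so $K_2^{\rm res}=0$. In $K_3$, the resonant terms
come from $\sin\lambda x\,\cos\lambda t$ and from
$\sin2\lambda x\,\cos\lambda(x-t)$. Each of these contributes
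$\frac12\sin\lambda(x+t)$, and therefore
$$
K_3^{\rm res}=\frac12\sum_{\lambda\in\Lambda}
\big(\gamma\lambda^{-2/3}-(2\lambda)^{-1/3}\lambda^{-1/3}\big)\sin\lambda(x+t)=0 .
$$
Changing $t$ into $-t$ gives $K_4^{\rm res}=0$.

On a non-resonant term, $X_i$ acts as multiplication by
${\rm i}(\lambda X_is_j+\mu X_is_l)$. A non-zero sum of two signed powers of $2$
is, in absolute value, at least half of the larger one. Hence
$$
|\lambda X_is_j+\mu X_is_l|\geq\tfrac12\max(|\lambda|,|\mu|).
$$
Divide every non-resonant term by its multiplier and add the results. The sum is
real and periodic, and its first derivatives are again sums of series
(\ref{series}). This defines $U_2$, $U_3$, $U_4$ and, after adding
$\gamma\,t\cos x$, also $U_1$.
\end{proof}

Now put
$$
c=-\tfrac12(U_1+U_2),\qquad d=-(U_3+U_4).
$$
The remaining equations (\ref{EL}) hold in the sense of distributions. Thus
$\phi=(a,b,c,d)$ is a weak solution of class $C^{1,1/3}$.

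\begin{prop}\label{anomaly}
The momentum $Q(t)=\int_0^{2\pi}T^t_x\,\d x$ of $\phi$ satisfies
$Q(t+2\pi)-Q(t)=2^{2/3}\pi^2$. Consequently $\D_x(\phi)\neq0$.
\end{prop}
\begin{proof}
We have
$$
T^t_x=2a_xc_x+a_xK_2+b_x(K_3-K_4-d_t)-b_td_x .
$$
All the first derivatives of $\phi$ are $2\pi$-periodic in $x$. They are also
$2\pi$-periodic in $t$, except for $c_x$, which contains the term
$\frac\gamma2\,t\sin x$. Therefore
$$
Q(t+2\pi)-Q(t)=2\pi\gamma\int_0^{2\pi}w_1\sin x\,\d x=2\pi^2\gamma .
$$
If $\D_x(\phi)=\partial_tT^t_x+\partial_xT^x_x$ were zero, periodicity in $x$
would force the continuous function $Q$ to be constant.
\end{proof}

\subsection{Consequences for the unified formalism}

\begin{teor}\label{sharp}
Let $m\geq2$ and $E=\Real^m\times\Real^N$.
\begin{enumerate}
\item If $N\geq4$, there is a hyper-regular cubic Lagrangian with a weak solution
$\phi$ of class $C^{1,1/3}$ such that $\psi_\phi$ is not a solution of
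$(\W_0,\Omega_0)$, and $\FL\circ j^1\phi$ does not solve the Hamiltonian problem.
\item If $N\geq8$, there is a hyper-regular cubic Lagrangian with a solution of
$(\W_0,\Omega_0)$ of class $C^{1/3}$ whose projection to $E$ is not a strong
solution.
\item If $N\geq4$ and $k\geq1$, there is a cubic Lagrangian of order $k$ with a
weak solution of class $C^{k,1/3}$ which is not the projection of any continuous
solution of $(\W_0,\Omega_0)$.
\end{enumerate}
\end{teor}
\begin{proof}
We take $m=2$ and the smallest value of $N$. In the general case, add to the
Lagrangian the squares of all the new velocities, let the new fields vanish, and
let the old ones be independent of the new variables. The arguments are then
unchanged.

1. This follows from Proposition \ref{anomaly}, Proposition \ref{direct} and item
3 of Proposition \ref{transfer}.

2. Take two copies $u,\bar u$ of the fields $(a,b,c,d)$, with the Lagrangian
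$L(j^1u)-L(j^1\bar u)$. The weak solution $(\phi,\phi)$ has $T^\alpha_\nu=0$. By
Proposition \ref{critical}, it lifts to a solution of $(\W_0,\Omega_0)$. Suppose
that smooth sections $(u_n,\bar u_n)$ converge to $(\phi,\phi)$ in $C^1$ near a
point of the support of $\D_x(\phi)$, and let
$X=\sum_{A=1}^4u^A_x\,\partial/\partial u^A$. By (\ref{lag}), the pull-back of
$i(X)\Omega_\Lag$ is $\D_x(u_n)$, computed with the Lagrangian (\ref{L}). It
converges to $\D_x(\phi)\neq0$. So $(\phi,\phi)$ is not a strong solution.

3. The field $\phi$ is the sum of a smooth function and of trigonometric series.
The frequencies $\kappa$ of the latter are the covectors $\lambda\,\d s_j$ and
$\lambda\,\d s_j+\mu\,\d s_l$, with $j\neq l$ and $\lambda,\mu\in\pm\Lambda$.
Their directions form a countable closed set. Hence there is a constant vector
$e$ such that $|\kappa(e)|\geq|\kappa|/C$ for all of them. Divide each term by
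$({\rm i}\kappa(e))^{k-1}$, and integrate the smooth part $k-1$ times along $e$.
The estimates for $w_i$ and for (\ref{series}) show that we obtain a field
$\tilde\phi$ of class $C^{k,1/3}$ with $\partial_e^{k-1}\tilde\phi=\phi$. It is a
weak solution for the Lagrangian $\tilde L(j^ku)=L(j^1\partial_e^{k-1}u)$.

Suppose that $\tilde\phi$ is the projection of a continuous solution, with
momenta $p^{I\alpha}$. Formula (\ref{noether}) and the proof of Proposition
\ref{direct} apply with $y_I$ and $y_{I+1_\alpha}$ in place of $y^A$ and
$v^A_\alpha$. They give
$$
\partial_\alpha(p^{I\alpha}\partial_I\partial_x\tilde\phi)=\partial_x(L\circ j^1\phi).
$$
On the other hand, the momenta $p^\alpha=L_{v_\alpha}\circ j^1\phi$ of $\phi$
satisfy $\partial_\alpha p^\alpha=0$, so (\ref{green}) reads
$$
\partial_\alpha(p^{I\alpha}\partial_I\zeta)=\partial_\alpha(p^\alpha\partial_e^{k-1}\zeta).
$$
By continuity this identity extends to $\zeta\in C^{k-1}$. Taking
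$\zeta=\partial_x\tilde\phi$ we get $\D_x(\phi)=0$, a contradiction.
\end{proof}

\noindent{\bf Remark}: Items 1 and 2 show that the equivalence fails at the
exponent $1/3$ for both meanings of the Lagrangian problem. Moreover, the failure
of (\ref{unified}) in item 1 does not depend on Definition \ref{sol}. For
$Y=\partial/\partial x$ we have $i(Y)\Omega_0=\d\,i(Y)\Theta_0$, and
$\psi_\phi^*\,i(Y)\Theta_0=-T^\alpha_x\,\d^{m-1}x_\alpha$ is an ordinary
continuous form. By Proposition \ref{anomaly} it is not closed.

\medskip
By a {\sl modulus of continuity} we mean a concave increasing function $\sigma$
with $\sigma(0^+)=0$. A section is {\sl of class $C^\sigma$} if, locally and in
coordinates, $|\psi(x)-\psi(x')|\leq C\sigma(|x-x'|)$.

\begin{corol}\label{moduli}
Given $m\geq1$ and a modulus of continuity $\sigma$, the following are
equivalent:
\begin{enumerate}
\item For every bundle over an $m$-dimensional base and every first-order
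Lagrangian, the solutions of $(\W_0,\Omega_0)$ of class $C^\sigma$ are exactly
the sections $\psi_\phi$, where $\phi$ is a weak solution and $j^1\phi$ is of
class $C^\sigma$.
\item Either $m=1$, or $\liminf_{r\to0}\sigma(r)/r^{1/3}=0$.
\end{enumerate}
\end{corol}
\begin{proof}
If the lower limit vanishes, sections of class $C^\sigma$ satisfy (\ref{besov}).
Thus $2\Rightarrow1$ by Theorem \ref{main}. If it does not vanish, every section
of class $C^{1/3}$ is of class $C^\sigma$, and for $m\geq2$ Theorem \ref{sharp}
contradicts statement 1.
\end{proof}

\section{Conclusions and outlook}

For continuous sections, the unified equation always implies holonomy, the
definition of the momenta, the Euler-Lagrange equations and the balance of
energy-momentum. Conversely, the Euler-Lagrange equations imply the unified
equation for all continuous sections in mechanics. In field theory they do so,
for all Lagrangians, precisely for the moduli in Corollary \ref{moduli}. At the
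exponent $1/3$ the balance of energy-momentum becomes an independent condition,
even for hyper-regular Lagrangians, and it is the only missing one.

Two questions are not answered here. Our example uses four fields, so we have not
determined the optimal modulus for a fixed fibre dimension $N\leq3$ when
$m\geq2$. Also, for $m=1$ our approximating sequences are not holonomic, and we
have not shown that a weak solution which violates (\ref{besov}) is strong.

\section*{Appendix: continuous curves in the zero set of a smooth map}

We use three known facts about semialgebraic sets.
\begin{itemize}
\item[(a)] {\sl Cell decomposition} \cite[Chapter 3]{vdD}. A bounded
semialgebraic subset of $\Real^n\times\Real^N$ is a finite union of semialgebraic
cells. The projection of a cell onto its image in $\Real^n$ has path-connected
fibres and admits a continuous section.
\item[(b)] {\sl Kurdyka's theorem} \cite{Ku}. A bounded semialgebraic set is a
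finite union of subsets, in each of which any two points can be joined by an arc
of length at most a constant times their distance.
\item[(c)] {\sl Length of connecting paths} \cite[Chapter 4]{YC}. Let $B$ be the
closed unit ball of $\Real^N$ and $g$ a polynomial. Two points in the same
connected component of $\{u\in B:g(u)\geq0\}$ can be joined in this set by a path
whose length is bounded in terms of $N$ and $\deg g$ only.
\end{itemize}

\begin{lem}\label{pieces}
Let $\mathcal A$ be a closed Euclidean ball in the space of polynomial maps
$\Real^N\to\Real^N$ of degree at most $N$, and let
$S=\{(P,u)\in\mathcal A\times B:P(u)=0\}$. There are a constant $C$ and a finite
covering of $S$ by pieces with the following property. If $(P,u)$ and $(P',u')$
lie in the same piece, then $u$ and $u'$ are joined in $B$ by a path of length at
most $C$ on which $|P|\leq C\|P-P'\|$.
\end{lem}
\begin{proof}
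Decompose $S$ into cells by (a), and decompose the projection of each cell to
$\mathcal A$ by (b). The pieces are the parts of the cells which lie over the
subsets given by (b).

Let $(P,u)$ and $(P',u')$ lie in one piece. Move from $(P,u)$ to the continuous
section within the fibre, follow the section over an arc from $P$ to $P'$ given
by (b), and move to $(P',u')$ within the fibre. At every point $(P'',u'')$ of
this path,
$$
|P(u'')|=|P(u'')-P''(u'')|\leq C\|P-P'\| .
$$
So $u$ and $u'$ lie in the same component of
$\{u''\in B:|P(u'')|^2\leq C^2\|P-P'\|^2\}$, and (c) applies.
\end{proof}

\begin{lem}\label{sard}
Let $I$ be a compact interval. Let $\Phi\colon I\times\Real^N\to\Real^N$ be
smooth in the second variable, and suppose that $\Phi$ and its derivatives with
respect to that variable are locally Lipschitz. If $v\colon I\to\Real^N$ is
continuous and $\Phi(t,v(t))=0$ on $I$, then there are smooth maps $v_n\to v$,
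uniformly, such that
$$
\int_I|\Phi(t,v_n(t))|\,|v_n'(t)|\,\d t\longrightarrow0 .
$$
\end{lem}
\begin{proof}
Let $0<\delta<1$; the constants below do not depend on $\delta$. Cover $I$ by
$O(\delta^{-1})$ intervals of length $\delta$, and $v(I)$ by $O(\delta^{-N})$
closed balls of radius $\delta$ which meet it. For such a ball, with centre
$w_0$, let $P_t(u)$ be the Taylor polynomial of degree $N$ of
$u\mapsto\Phi(t,w_0+\delta u)$ at $0$. Then
$$
|\Phi(t,w_0+\delta u)-P_t(u)|\leq C\delta^{N+1}\quad(u\in B),\qquad
\|P_t-P_{t'}\|\leq C|t-t'| .
$$
If $v(t)=w_0+\delta u(t)$ lies in the ball, put $\tilde P_t=P_t-P_t(u(t))$. Then
$\|\tilde P_t-P_t\|\leq C\delta^{N+1}$, and $(\tilde P_t,u(t))$ belongs to the
set $S$ of Lemma \ref{pieces}, for a ball $\mathcal A$ independent of $\delta$.

Assign to each $t\in I$ a label, consisting of an interval which contains $t$, a
ball which contains $v(t)$, and a piece which contains $(\tilde P_t,u(t))$. There
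are $O(\delta^{-N-1})$ labels. If $t'<t''$ have the same label, Lemma
\ref{pieces} gives a path from $v(t')$ to $v(t'')$, of length at most $C\delta$,
all of whose points $w$ satisfy
\begin{equation}
|\Phi(t,w)|\leq C\big(t''-t'+\delta^{N+1}\big)\quad\mbox{for $t'\leq t\leq t''$}.
\label{path}
\end{equation}
Let $T_\ell$ be the closure of the set of times with label $\ell$. The same
conclusion holds for all $t'<t''$ in $T_\ell$: approximate them by times with
label $\ell$, and add to the path two segments of length at most $\delta^{N+1}$.

Starting from $t_0=\min I$, we construct a partition of $I$. If $t_j<\max I$,
some label $\ell$ occurs at times arbitrarily close to $t_j$ on its right. Then
$t_j\in T_\ell$, and we put $t_{j+1}=\max T_\ell>t_j$. No label can be chosen
twice, so we reach $\max I$ after $O(\delta^{-N-1})$ steps, each of length at
most $\delta$.

On $[t_j,t_{j+1}]$, let $v^\delta$ run at constant speed along the above path
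from $v(t_j)$ to $v(t_{j+1})$. The map $v^\delta$ is Lipschitz, and
$|v^\delta-v(t_j)|\leq C\delta$ on that interval. Hence $v^\delta\to v$ uniformly
as $\delta\to0$. By (\ref{path}),
$$
\int_I|\Phi(t,v^\delta)|\,|(v^\delta)'|\,\d t
\leq C\delta\sum_j\big(t_{j+1}-t_j+\delta^{N+1}\big)\leq C\delta .
$$
It remains to approximate each $v^\delta$ by a smooth map in $W^{1,1}(I)$. This
changes the integral and the uniform distance to $v$ as little as we wish.
\end{proof}

\end{document}
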